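\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumptions}{The Assumptions}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

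\title[Equilibrium states for expanding Thurston maps]{Equilibrium States for Expanding Thurston Maps: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Z.~Li's theorem that an expanding Thurston map has exactly one equilibrium state for each potential that is H\"older continuous in a visual metric. The proof covers the other assertions of that theorem as well: the equilibrium state has no atoms, is exact, determines the potential up to a constant and a coboundary, and describes the distribution of iterated preimages. Periodic critical points are allowed and need no separate treatment. We use no invariant Jordan curve, symbolic coding, differentiability of the pressure, or closing lemma.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The thermodynamical formalism selects, among the invariant measures of a dynamical system, those that maximize the sum of the entropy and the mean of a given function, the \emph{potential}. These measures are the \emph{equilibrium states}. For a mixing uniformly expanding system and a H\"older continuous potential there is exactly one, and the Ruelle operator produces it (see \cite{Bo75, Wa78, PU10}).

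Expanding Thurston maps fall outside this classical setting. They are branched covering maps of the sphere whose critical orbits are finite, and they were studied by M.~Bonk and D.~Meyer \cite{BM17} and, in a wider framework, by P.~Ha\"issinsky and K.~Pilgrim \cite{HP09}. Such a map is never expansive, and if it has a periodic critical point, then it is not even asymptotically $h$-expansive \cite{Li15}. The measure of maximal entropy was investigated in \cite{HP09, BM17}. The theorem below, which treats all H\"older continuous potentials, is due to Z.~Li \cite[Theorem~1.1]{Li18} (see also \cite{Li17}). Our purpose is to prove it more simply.

Some notation is needed for the statement. Let $f\colon S^2\to S^2$ be an expanding Thurston map. For a continuous function $\psi\colon S^2\to\R$, we write $S_n\psi=\sum_{i=0}^{n-1}\psi\circ f^i$, denote the topological pressure by $P(f,\psi)$, and define the \emph{Ruelle operator} by
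\begin{equation}\label{eqRuelle}
\RR_\psi v(x)=\sum_{y\in f^{-1}(x)}\deg_f(y)\,v(y)\,e^{\psi(y)},
\end{equation}
where $\deg_f(y)$ is the local degree. For a H\"older continuous $\phi$ we put
\begin{equation}\label{eqTilde}
\begin{aligned}
u_\phi&=\lim_{n\to+\infty}\frac1n\sum_{j=0}^{n-1}\RR^j_{\phi-P(f,\phi)}\one,\\
\widetilde\phi&=\phi-P(f,\phi)+\log u_\phi-\log (u_\phi\circ f).
\end{aligned}
\end{equation}
We will show that the limit exists uniformly and is positive.

\begin{theorem}[Main Theorem]\label{thmMain}
Suppose that $f\colon S^2\to S^2$ is an expanding Thurston map, that $d$ is a visual metric for $f$, and that $\phi\colon(S^2,d)\to\R$ is H\"older continuous. Then the following hold.
\begin{enumerate}
\item[(i)] There is exactly one equilibrium state $\mu_\phi$ for $f$ and $\phi$.

\item[(ii)] The $f$-invariant Borel probability measure $\mu_\phi$ is non-atomic. With respect to it, $f$ is forward quasi-invariant, nonsingular, exact, mixing, and ergodic.

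\item[(iii)] For a second H\"older continuous function $\psi\colon(S^2,d)\to\R$, we have $\mu_\phi=\mu_\psi$ if and only if $\phi-\psi-K=w\circ f-w$ for some $K\in\R$ and some continuous $w\colon S^2\to\R$.

\item[(iv)] For every sequence $\{x_n\}_{n\in\N}$ in $S^2$, the measures
\begin{align}
\widehat\nu_n&=\frac1{Z_n(\phi)}\sum_{y\in f^{-n}(x_n)}\deg_{f^n}(y)\,e^{S_n\phi(y)}\,\frac1n\sum_{i=0}^{n-1}\delta_{f^i(y)},\label{eqNuHat}\\
\widetilde\nu_n&=\frac1{Z_n(\widetilde\phi)}\sum_{y\in f^{-n}(x_n)}\deg_{f^n}(y)\,e^{S_n\widetilde\phi(y)}\,\delta_y\label{eqNuTilde}
\end{align}
converge to $\mu_\phi$ in the weak$^*$ topology as $n\to+\infty$. Here $Z_n(\psi)=\sum_{y\in f^{-n}(x_n)}\deg_{f^n}(y)\,e^{S_n\psi(y)}$.
\end{enumerate}
\end{theorem}

We know of two earlier approaches. The proof in \cite{Li18} starts from the theorem of M.~Bonk and D.~Meyer that some iterate of $f$ has an invariant Jordan curve through the postcritical points. It establishes metric distortion bounds and a Gibbs property, obtains uniqueness from the G\^ateaux differentiability of the pressure, and proves (iii) with a closing lemma. Z.~Li, X.~Shi, and Y.~Zhang \cite{LSZ23, LS24} extended this route to existence and uniqueness to subsystems.

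T.~Das, F.~Przytycki, G.~Tiozzo, M.~Urba\'nski, and A.~Zdunik \cite{DPTUZ21} found a second and in some respects simpler approach to (i) and (iii). They code the map by a full shift and prove that the coding loses no entropy when there are no periodic critical points. To allow such points, they blow up their grand orbits to circles and construct a suitable metric on the resulting carpet. The cohomological equation is then treated separately. These works also contain results that we do not address, such as the Gibbs property in \cite{Li18} and the statistical laws for more general systems in \cite{DPTUZ21}.

Our argument stays on the sphere and rests on two observations. First, the convergence of the iterates of the Ruelle operator requires only that $f$ have inverse branches on tiles and that tiles shrink exponentially. Tiles of different levels need not be nested, so any Jordan curve through the postcritical points will do. Second, call $\psi$ \emph{normalized} if $\RR_\psi\one=\one$. Counting tiles shows that
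\[
P(f,\psi)\le0\quad\text{for every \emph{continuous} normalized }\psi.
\]
This inequality is half of the existence proof, and it yields uniqueness in a few lines. Indeed, if $g$ is normalized and $\RR_gw=0$, then $g+\log(1+tw)$ is normalized for all small $t$ of either sign. Applying the inequality to these potentials forces each equilibrium state for $\widetilde\phi$ to be fixed by the adjoint of $\RR_{\widetilde\phi}$. In particular, we never compute the entropy of a competing measure, so we need no generating partition and no bound on local degrees. Parts (ii), (iii), and (iv) then follow directly from the convergence of $\RR^n_{\widetilde\phi}$.

The tools are classical. The construction of the eigenfunction and the maximum principle in Section~\ref{sctExistence} follow R.~Bowen \cite{Bo75}, M.~Keane \cite{Ke72}, and P.~Walters \cite{Wa75, Wa78}; M.~Lyubich \cite{Ly83} used equicontinuity in the same way for rational maps. For shifts, the description of the equilibrium states of a normalized potential as fixed points of the adjoint operator is a theorem of F.~Ledrappier \cite{Le74}. Our perturbation is close in spirit to the work of P.~Giulietti, B.~Kloeckner, A.~Lopes, and D.~Marcon \cite{GKLM18}. Assuming a spectral gap, they identify $\ker\RR_g$ as the tangent space to the normalized potentials and prove uniqueness for an entropy defined by duality. The link between exactness and convergence in $L^1$ goes back to M.~Lin \cite{Lin71}. Summing over tiles, comparing separated sets with tiles, and the operator identity in Section~\ref{sctEquidistribution} all occur in \cite{Li18}. What we contribute is a way of combining these ideas in which the branching causes no difficulty.

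No result of \cite{Li18} or \cite{DPTUZ21} is used. Besides textbook analysis and ergodic theory, we quote only the basic properties of tiles in Proposition~\ref{propTiles}.

\smallskip

The paper is arranged as follows. Section~\ref{sctNotation} sets the notation, Section~\ref{sctThurston} contains the geometry, and Section~\ref{sctAssumptions} lists the standing hypotheses. In Section~\ref{sctExistence} we construct a non-atomic equilibrium state, and in Section~\ref{sctUniqueness} we prove that there is no other. Sections~\ref{sctErgodic}, \ref{sctCohomologous}, and~\ref{sctEquidistribution} finish the proofs of (ii), (iii), and (iv), respectively.

\section{Notation}\label{sctNotation}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The spaces of real-valued continuous functions and of real-valued bounded Borel functions on $S^2$ are $C(S^2)$ and $B(S^2)$, both with the uniform norm $\norm{\cdot}_\infty$. The Borel $\sigma$-algebra is $\BB$, the indicator function of a set $A$ is $\one_A$, and $\one=\one_{S^2}$. We write $\delta_x$ for the unit mass at $x$, and $\langle\mu,v\rangle=\int v\dd\mu$. An \emph{invariant measure} is always an $f$-invariant Borel probability measure on $S^2$.

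\section{Thurston maps}\label{sctThurston}

We recall the definitions from \cite{BM17} and prove two lemmas on preimages.

A continuous map $f\colon S^2\to S^2$ is a \emph{branched covering map} if near each point $y$ it takes the form $z\mapsto z^k$ in suitable orientation-preserving topological coordinates centered at $y$ and $f(y)$. The integer $k\ge1$ is the \emph{local degree} $\deg_f(y)$. Local degrees multiply under composition. The points with $\deg_f(y)\ge2$ are the \emph{critical points}, and there are finitely many of them. Their images under $f,f^2,\dots$ form the set $\post f$. We call $f$ a \emph{Thurston map} if it has degree at least $2$ and $\post f$ is finite.

Let $\CC$ be a Jordan curve containing $\post f$. For $n\in\N_0$, an \emph{$n$-tile} is the closure of a component of $S^2\setminus f^{-n}(\CC)$, and $\X^n$ is the set of $n$-tiles. There are two $0$-tiles, and both contain $\CC$. The map $f$ is \emph{expanding} if the largest diameter of an $n$-tile tends to $0$; this does not depend on $\CC$. A \emph{visual metric} for an expanding $f$ is a metric $d$ such that, for some $\Lambda>1$, the distance $d(x,y)$ between distinct points is comparable to $\Lambda^{-m(x,y)}$. Here $m(x,y)$ is the largest $n$ such that some $n$-tile containing $x$ meets some $n$-tile containing $y$.

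The following facts are in \cite[Proposition~5.16 and Chapter~8]{BM17}.

\begin{prop}[M.~Bonk \& D.~Meyer]\label{propTiles}
Let $f$ be an expanding Thurston map, $\CC$ a Jordan curve containing $\post f$, and $d$ a visual metric for $f$.
\begin{enumerate}
\item[(i)] For each $n\in\N_0$, the set $\X^n$ is a finite cover of $S^2$.
\item[(ii)] For $n,k\in\N_0$, the map $f^n$ sends each $(n+k)$-tile homeomorphically onto a $k$-tile.
\item[(iii)] The metric $d$ induces the topology of $S^2$, and there are constants $C\ge1$ and $\Lambda>1$ such that $\diam_d(X)\le C\Lambda^{-n}$ for all $n\in\N_0$ and $X\in\X^n$.
\end{enumerate}
\end{prop}

We keep these data for the rest of the section. The set of \emph{inverse branches} of $f^n$ on a $k$-tile $X$ is
\[
\II_n(X)=\bigl\{(f^n|_Y)^{-1} \bigm| Y\in\X^{n+k},\ f^n(Y)=X\bigr\}.
\]

\begin{lemma}\label{lmBranches}
If $n,k\in\N_0$ and $x\in X\in\X^k$, then
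\begin{equation}\label{eqBranches}
\sum_{y\in f^{-n}(x)}\deg_{f^n}(y)\,\delta_y=\sum_{\tau\in\II_n(X)}\delta_{\tau(x)}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $f^k(x)\notin\CC$, and let $y\in f^{-n}(x)$. Since $f^{n+k}(y)\notin\post f$, we have $\deg_{f^n}(y)=1$. Since $y\notin f^{-(n+k)}(\CC)$, it lies in exactly one $(n+k)$-tile $Y$. Likewise $X$ is the only $k$-tile containing $x$, so $f^n(Y)=X$. Thus $y=\tau(x)$ for exactly one $\tau\in\II_n(X)$, and \eqref{eqBranches} holds.

Such points $x$ are dense in $X$, so it remains to note that both sides are weak$^*$ continuous in $x\in X$. This is clear for the right side. For the left side, the local form of $f^n$ and compactness show that as $x'\to x$, the preimages of $x'$, counted with local degree, approach those of $x$, with exactly $\deg_{f^n}(y)$ of them near each $y\in f^{-n}(x)$.
\end{proof}

\begin{lemma}\label{lmDense}
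For all $x,z\in S^2$ and $n\in\N_0$, some point of $f^{-n}(x)$ lies within distance $2C\Lambda^{-n}$ of $z$.
\end{lemma}

\begin{proof}
Take $p\in\CC$ and a $0$-tile $X$ containing $x$. An $n$-tile containing $z$ is mapped by $f^n$ onto a $0$-tile, so it contains a point $y\in f^{-n}(p)$. As $p\in X$, Lemma~\ref{lmBranches} gives $y=\tau(p)$ for some $\tau\in\II_n(X)$. Then $\tau(x)\in f^{-n}(x)$, and $d(z,\tau(x))\le d(z,y)+d(\tau(p),\tau(x))\le2C\Lambda^{-n}$.
\end{proof}

For $v\in C(S^2)$ and $k\in\N_0$, define the \emph{variation}
\[
V_k(v)=\sup\bigl\{\abs{v(x)-v(y)} \bigm| x,y\in X,\ X\in\X^l,\ l\ge k\bigr\}.
\]
Each $V_k$ is a seminorm that vanishes on constants. By uniform continuity, $V_k(v)$ decreases to $0$ as $k\to+\infty$. Conversely, a family of functions on which $V_k\to0$ uniformly is equicontinuous, because the union of the $k$-tiles containing a point is a neighborhood of that point.

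If $X$ is a tile of level $l\ge k$ and $\tau\in\II_n(X)$, then $f^i(\tau(X))$ is a tile of level $l+n-i$ for $0\le i\le n$. Hence
\begin{equation}\label{eqDistortion}
\abs{S_n\psi(\tau(x))-S_n\psi(\tau(y))}\le\sum_{j=k+1}^{k+n}V_j(\psi)
\end{equation}
for all $x,y\in X$ and $\psi\in C(S^2)$.

\section{The Assumptions}\label{sctAssumptions}

The following data are fixed from now on.

\begin{assumptions}
\quad
\begin{enumerate}
\item $f\colon S^2\to S^2$ is an expanding Thurston map.
\item $\CC$ is any Jordan curve containing $\post f$, and $p$ is a point of $\CC$.
\item $d$ is a visual metric for $f$, with $C$ and $\Lambda$ as in Proposition~\ref{propTiles}.
\item $\phi\colon(S^2,d)\to\R$ is H\"older continuous with exponent $\alpha\in(0,1]$.
\end{enumerate}
\end{assumptions}

We have $V_j(\phi)=O(\Lambda^{-\alpha j})$. So the numbers
\[
\omega_k=\sum_{j>k}V_j(\phi),\qquad k\in\N_0,
\]
are finite and tend to $0$.

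\begin{remark}
This is our only use of H\"older continuity. Theorem~\ref{thmMain} therefore holds, with the same proof, for all continuous potentials with $\omega_0<+\infty$.
\end{remark}

\section{Existence}\label{sctExistence}

In this section we bound the pressure of normalized potentials, normalize $\phi$, and show that the iterates of the resulting operator converge. The limit defines a measure, which turns out to be an equilibrium state.

We use two standard facts about pressure and entropy (see \cite[Chapters~4 and~9]{Wa82}). A set $F\subseteq S^2$ is \emph{$(n,\epsilon)$-separated} if any two distinct $x,y\in F$ satisfy $d(f^i(x),f^i(y))\ge\epsilon$ for some $0\le i<n$. The \emph{topological pressure} of $\psi\in C(S^2)$ is
\[
P(f,\psi)=\lim_{\epsilon\to0}\limsup_{n\to+\infty}\frac1n\log\sup_F\sum_{z\in F}e^{S_n\psi(z)},
\]
where $F$ ranges over the $(n,\epsilon)$-separated sets. The first fact is the Variational Principle:
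\begin{equation}\label{eqVP}
P(f,\psi)=\sup\{h_\nu(f)+\langle\nu,\psi\rangle \mid \nu\text{ is an invariant measure}\},
\end{equation}
where $h_\nu(f)$ is the measure-theoretic entropy. An \emph{equilibrium state} for $f$ and $\psi$ is an invariant measure attaining this supremum. The second fact is that for each invariant measure $\nu$ and each finite Borel partition $\xi$,
\begin{equation}\label{eqEntropy}
h_\nu(f)\ge H_\nu(\xi\mid f^{-1}\BB)=-\sum_{A\in\xi}\int_A\log E_\nu(\one_A\mid f^{-1}\BB)\dd\nu.
\end{equation}
It holds because $h_\nu(f,\xi)=H_\nu\bigl(\xi\bigm|\bigvee_{j\ge1}f^{-j}\xi\bigr)$ and conditioning on a larger $\sigma$-algebra does not increase entropy.

Let $\psi\in C(S^2)$. By \eqref{eqRuelle} and Lemma~\ref{lmBranches}, for $x$ in any tile $X$,
\begin{equation}\label{eqIterate}
\RR_\psi^nv(x)=\sum_{y\in f^{-n}(x)}\deg_{f^n}(y)\,v(y)\,e^{S_n\psi(y)}=\sum_{\tau\in\II_n(X)}\bigl(ve^{S_n\psi}\bigr)(\tau(x)).
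\end{equation}
In particular, $\RR_\psi$ is a bounded positive operator on $C(S^2)$ and on $B(S^2)$, and
\begin{equation}\label{eqPullOut}
\RR_\psi^n\bigl(v\cdot(w\circ f^n)\bigr)=w\,\RR_\psi^nv\qquad\text{for }v,w\in B(S^2).
\end{equation}

\begin{lemma}\label{lmPressure}
If $\psi\in C(S^2)$ and $\RR_\psi\one=\one$, then $h_\nu(f)+\langle\nu,\psi\rangle\le0$ for every invariant measure $\nu$.
\end{lemma}

\begin{proof}
Given $\epsilon>0$, choose $k$ with $C\Lambda^{-k}<\epsilon$, and choose a point $x_X$ in each $X\in\X^k$. The $(n+k)$-tiles are the sets $\tau(X)$ with $X\in\X^k$ and $\tau\in\II_n(X)$. Their images under $f^i$, $0\le i<n$, have diameter less than $\epsilon$. So each of them contains at most one point of an $(n,\epsilon)$-separated set $F$. By \eqref{eqDistortion} and \eqref{eqIterate},
\[
\sum_{z\in F}e^{S_n\psi(z)}\le\exp\biggl(\sum_{j=k+1}^{k+n}V_j(\psi)\biggr)\sum_{X\in\X^k}\RR^n_\psi\one(x_X).
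\]
The last sum equals $\card\X^k$, and the exponent is $o(n)$ because $V_j(\psi)\to0$. Thus $P(f,\psi)\le0$, and \eqref{eqVP} applies.
\end{proof}

We turn to the potential $\phi$. For positive $v\in C(S^2)$, compare the last sum in \eqref{eqIterate} at two points of one tile, term by term. By \eqref{eqDistortion}, we get
\begin{equation}\label{eqVariation}
V_k(\log\RR_\phi^nv)\le\omega_k-\omega_{k+n}+V_{k+n}(\log v)\qquad\text{for }k,n\in\N_0.
\end{equation}

\begin{lemma}\label{lmEigen}
There are $\lambda>0$ and a positive $u\in C(S^2)$ such that $\RR_\phi u=\lambda u$ and $V_k(\log u)\le\omega_k$ for all $k\in\N_0$.
\end{lemma}

\begin{proof}
Let $\KK$ be the set of positive $v\in C(S^2)$ with $v(p)=1$ and $V_k(\log v)\le\omega_k$ for all $k\in\N_0$. It contains $\one$. It is convex, since the condition on $V_k$ consists of linear inequalities $v(x)\le e^{\omega_k}v(y)$. Every point shares a $0$-tile with $p$, so $\abs{\log v}\le\omega_0$ for $v\in\KK$. Hence $\KK$ is closed, bounded, and equicontinuous, and therefore compact. By \eqref{eqVariation} with $n=1$, the continuous map $v\mapsto\RR_\phi v/\RR_\phi v(p)$ sends $\KK$ into itself. Schauder's fixed point theorem provides $u$.
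\end{proof}

Fix such $\lambda$ and $u$, and set
\begin{equation}\label{eqG}
g=\phi-\log\lambda+\log u-\log(u\circ f),\qquad Q=\RR_g.
\end{equation}
Then
\begin{equation}\label{eqConjugate}
Q^nv=\frac{\RR_\phi^n(uv)}{\lambda^nu}\qquad\text{and}\qquad Q\one=\one.
\end{equation}
So $Q^nv(x)$ is an average of the values of $v$ on $f^{-n}(x)$ in which every point has positive weight. In particular, $\norm{Qv}_\infty\le\norm{v}_\infty$.

\begin{theorem}\label{thmConvergence}
There is a Borel probability measure $\mu$ on $S^2$ such that
\[
\lim_{n\to+\infty}\norm{Q^nv-\langle\mu,v\rangle}_\infty=0\qquad\text{for each }v\in C(S^2).
\]
\end{theorem}

\begin{proof}
We show that $Q^nv$ converges uniformly to a constant. After adding a constant we may assume that $v>0$. Then $\min v\le Q^nv\le\max v$, and by \eqref{eqConjugate}, \eqref{eqVariation}, and Lemma~\ref{lmEigen},
\[
V_k(\log Q^nv)\le2\omega_k+V_k(\log(uv))\qquad\text{for all }k,n\in\N_0.
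\]
By the Arzel\`a--Ascoli theorem, a subsequence $Q^{n_i}v$ converges uniformly to some $w\in C(S^2)$.

The numbers $\max Q^nv$ decrease to a limit $M$. For each $k\in\N_0$ we have $Q^{k+n_i}v\to Q^kw$ uniformly, so $\max Q^kw=M$. Choose $z_k$ with $Q^kw(z_k)=M$. Since $w\le M$ and all weights are positive, $w=M$ on $f^{-k}(z_k)$. The union of these sets is dense by Lemma~\ref{lmDense}, so $w\equiv M$. As $\norm{Q^nv-M}_\infty$ is non-increasing in $n$, the whole sequence converges to $M$.

The map $v\mapsto\lim Q^nv$ is a positive linear functional sending $\one$ to $1$. The Riesz representation theorem gives $\mu$.
\end{proof}

\begin{lemma}\label{lmMeasure}
The measure $\mu$ is invariant, has full support, and is non-atomic. Moreover,
\begin{equation}\label{eqDuality}
\int v\cdot(w\circ f^n)\dd\mu=\int w\,Q^nv\dd\mu\qquad\text{for }v,w\in B(S^2),\ n\in\N.
\end{equation}
\end{lemma}

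\begin{proof}
By Theorem~\ref{thmConvergence}, $\langle\mu,Qv\rangle=\langle\mu,v\rangle$ for $v\in C(S^2)$. This identity survives bounded pointwise limits, so it holds for all $v\in B(S^2)$. Now \eqref{eqPullOut} gives \eqref{eqDuality}, and the case $v=\one$ is invariance.

If $v\in C(S^2)$ is nonnegative and not identically zero, then $Q^nv>0$ everywhere for large $n$ by Lemma~\ref{lmDense}. So $\langle\mu,v\rangle=\langle\mu,Q^nv\rangle>0$, and $\mu$ has full support.

Suppose that $\mu$ has atoms, and let $x$ be one of largest mass. By Lemma~\ref{lmDense}, for large $n$ the set $f^{-n}(f^n(x))$ contains a point other than $x$. Then $Q^n\one_{\{x\}}=a\one_{\{f^n(x)\}}$ with $0<a<1$. Integration gives $\mu(\{x\})=a\mu(\{f^n(x)\})\le a\mu(\{x\})$, a contradiction.
\end{proof}

\begin{theorem}\label{thmExistence}
We have $P(f,\phi)=\log\lambda$. An invariant measure $\nu$ is an equilibrium state for $f$ and $\phi$ if and only if $h_\nu(f)+\langle\nu,g\rangle=0$, and $\mu$ is such a measure.
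\end{theorem}

\begin{proof}
Let $\xi$ be a finite Borel partition of $S^2$ into subsets of $1$-tiles, and let $A\in\xi$. By \eqref{eqDuality} and invariance,
\[
E_\mu(\one_A\mid f^{-1}\BB)=(Q\one_A)\circ f.
\]
Since $f$ is injective on $A$, the right side equals $\deg_f(x)e^{g(x)}$ at each $x\in A$. The critical points form a finite set, which is $\mu$-null by Lemma~\ref{lmMeasure}. So \eqref{eqEntropy} gives $h_\mu(f)\ge-\langle\mu,g\rangle$.

Together with Lemma~\ref{lmPressure}, this shows that the maximum of $h_\nu(f)+\langle\nu,g\rangle$ over invariant measures is $0$ and is attained at $\mu$. All assertions follow, since $\langle\nu,g\rangle=\langle\nu,\phi\rangle-\log\lambda$ for invariant $\nu$.
\end{proof}

\begin{cor}\label{corTilde}
The limit $u_\phi$ in \eqref{eqTilde} exists uniformly and is a positive multiple of $u$. Consequently $\widetilde\phi=g$.
\end{cor}

\begin{proof}
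By Theorem~\ref{thmExistence} and \eqref{eqConjugate}, $\RR^n_{\phi-P(f,\phi)}\one=u\,Q^n(1/u)$. This converges uniformly to $\langle\mu,1/u\rangle\,u$, and so do its Ces\`aro means.
\end{proof}

\section{Uniqueness}\label{sctUniqueness}

We now apply Lemma~\ref{lmPressure} to normalized potentials near $g$.

\begin{theorem}\label{thmUnique}
The measure $\mu$ is the only equilibrium state for $f$ and $\phi$.
\end{theorem}

\begin{proof}
Let $\nu$ be an equilibrium state, so that $h_\nu(f)+\langle\nu,g\rangle=0$. Take $v\in C(S^2)$ and put $w=v-(Qv)\circ f$. Then $Qw=0$ by \eqref{eqPullOut}. For $t\in\R$ with $\abs{t}\norm{w}_\infty<1$, the function $g_t=g+\log(1+tw)$ is continuous, and
\[
\RR_{g_t}\one=Q(\one+tw)=\one.
\]
So by Lemma~\ref{lmPressure},
\[
0\ge h_\nu(f)+\langle\nu,g_t\rangle=\int\log(1+tw)\dd\nu=t\langle\nu,w\rangle+O(t^2).
\]
Since $t$ can have either sign, $\langle\nu,w\rangle=0$. By invariance of $\nu$, this says that $\langle\nu,v\rangle=\langle\nu,Qv\rangle$, and it holds for every $v\in C(S^2)$. Iterating and using Theorem~\ref{thmConvergence}, we get $\langle\nu,v\rangle=\lim\langle\nu,Q^nv\rangle=\langle\mu,v\rangle$.
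\end{proof}

This proves Theorem~\ref{thmMain}(i), with $\mu_\phi=\mu$.

\section{Ergodic properties}\label{sctErgodic}

We already know that $\mu$ is non-atomic. The next theorem spells out the remaining properties in Theorem~\ref{thmMain}(ii).

\begin{theorem}\label{thmErgodic}
Let $A,B\subseteq S^2$ be Borel sets. Then each $f^n(A)$ is Borel, and the following hold.
\begin{enumerate}
\item[(i)] \emph{Forward quasi-invariance.} If $\mu(A)=0$, then $\mu(f(A))=0$.
\item[(ii)] \emph{Nonsingularity.} $\mu(A)=0$ if and only if $\mu(f^{-1}(A))=0$.
\item[(iii)] \emph{Exactness.} If $\mu(A)>0$, then $\mu(f^n(A))\to1$.
\item[(iv)] \emph{Mixing.} $\mu(A\cap f^{-n}(B))\to\mu(A)\mu(B)$.
\item[(v)] \emph{Ergodicity.} If $f^{-1}(A)=A$, then $\mu(A)\in\{0,1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The nonnegative Borel function $Q^n\one_A$ is positive exactly on $f^n(A)$ and has integral $\mu(A)$. Hence $f^n(A)$ is Borel and (i) holds. Invariance gives (ii).

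Let $\norm{\cdot}_1$ be the norm of $L^1(\mu)$. Since $\abs{Qv}\le Q\abs{v}$, we have $\norm{Qv}_1\le\norm{v}_1$ for $v\in B(S^2)$. So for each $v\in C(S^2)$,
\[
\epsilon_n:=\norm{Q^n\one_A-\mu(A)}_1\le2\norm{\one_A-v}_1+\norm{Q^nv-\langle\mu,v\rangle}_\infty.
\]
As $C(S^2)$ is dense in $L^1(\mu)$, Theorem~\ref{thmConvergence} gives $\epsilon_n\to0$.

Because $Q^n\one_A$ vanishes off $f^n(A)$, we have $\mu(A)\,\mu(S^2\setminus f^n(A))\le\epsilon_n$, which proves (iii). By \eqref{eqDuality}, $\abs{\mu(A\cap f^{-n}(B))-\mu(A)\mu(B)}\le\epsilon_n$, which proves (iv). Taking $B=A$ in (iv) gives (v).
\end{proof}

\section{Co-homologous potentials}\label{sctCohomologous}

Theorem~\ref{thmMain}(iii) holds because the measure $\mu_\phi$ determines the operator $Q$.

\begin{theorem}\label{thmCohomologous}
For a H\"older continuous $\psi\colon(S^2,d)\to\R$, the following are equivalent:
\begin{enumerate}
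\item[(i)] $\mu_\phi=\mu_\psi$;
\item[(ii)] $\widetilde\phi=\widetilde\psi$;
\item[(iii)] $\phi-\psi-K=w\circ f-w$ for some $K\in\R$ and $w\in C(S^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $v\in C(S^2)$. Applying \eqref{eqDuality} with $n=1$ to both potentials shows that $\RR_{\widetilde\phi}v=\RR_{\widetilde\psi}v$ almost everywhere with respect to $\mu_\phi$. Both functions are continuous and $\mu_\phi$ has full support, so they agree everywhere. Given $y\in S^2$, choose $v$ equal to $1$ at $y$ and to $0$ at the other points of $f^{-1}(f(y))$. Evaluation at $f(y)$ gives $\widetilde\phi(y)=\widetilde\psi(y)$, so (ii) holds.

By \eqref{eqTilde}, (ii) implies (iii) with $K=P(f,\phi)-P(f,\psi)$ and $w=\log(u_\phi/u_\psi)$.

If (iii) holds, then $\langle\nu,\phi\rangle=\langle\nu,\psi\rangle+K$ for every invariant measure $\nu$. So $\phi$ and $\psi$ have the same equilibrium states, and (i) follows.
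\end{proof}

\section{Equidistribution}\label{sctEquidistribution}

The last part of Theorem~\ref{thmMain} is another consequence of Theorem~\ref{thmConvergence}.

\begin{prop}\label{propEquidistribution}
For every sequence $\{x_n\}_{n\in\N}$ in $S^2$, the measures $\widehat\nu_n$ in \eqref{eqNuHat} and $\widetilde\nu_n$ in \eqref{eqNuTilde} converge to $\mu$ in the weak$^*$ topology.
\end{prop}

\begin{proof}
Let $v\in C(S^2)$. By Corollary~\ref{corTilde}, we have $Z_n(\widetilde\phi)=Q^n\one(x_n)=1$ and
\[
\langle\widetilde\nu_n,v\rangle=Q^nv(x_n)\longrightarrow\langle\mu,v\rangle.
\]

Put $r=1/u$ and $c=\langle\mu,r\rangle>0$. By \eqref{eqConjugate} and \eqref{eqPullOut},
\begin{align*}
\langle\widehat\nu_n,v\rangle
&=\frac1{Q^nr(x_n)}\cdot\frac1n\sum_{i=0}^{n-1}Q^n\bigl(r\cdot(v\circ f^i)\bigr)(x_n)\\
&=\frac1{Q^nr(x_n)}\cdot\frac1n\sum_{i=0}^{n-1}Q^{n-i}(v\,Q^ir)(x_n).
\end{align*}
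Here $Q^nr(x_n)\to c$, and
\[
\norm{Q^{n-i}(v\,Q^ir)-c\langle\mu,v\rangle}_\infty\le\norm{v}_\infty\norm{Q^ir-c}_\infty+c\norm{Q^{n-i}v-\langle\mu,v\rangle}_\infty.
\]
Averaged over $0\le i<n$, each term on the right is a Ces\`aro mean of a sequence tending to $0$. Therefore $\langle\widehat\nu_n,v\rangle\to\langle\mu,v\rangle$.
\end{proof}

The proof of Theorem~\ref{thmMain} is complete.

\end{document}
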